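\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\qs}{{\bf qs}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}

\title{Packing tight Hamilton cycles in uniform hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamilton cycle of type $\ell$ in a $k$-uniform hypergraph is obtained by placing the
vertices on a circle and sliding a window of $k$ vertices around it in steps of $\ell$.
Bal and Frieze proved that, for $\ell<k/2$, edge disjoint cycles of this kind cover all but
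an $\e^{\alpha}$-fraction of any $(\e,p)$-regular hypergraph that is not too sparse, where
$\alpha>0$ is a small constant. We give a short, self-contained proof of their theorem. It
needs a weaker assumption on the parameters and reduces the uncovered fraction to $O(\e)$.
\end{abstract}

\section{Introduction}

This paper revisits a theorem of Bal and Frieze \cite{BF}, which says that almost all edges
of a pseudo-random $k$-uniform hypergraph ($k$-graph) can be packed into edge disjoint
Hamilton cycles. Our aim is a simpler proof.

We identify a $k$-graph $H$ on $[n]$ with its set of edges. Let $1\le\ell<k$ and
$\ell\mid n$. A {\em Hamilton cycle of type $\ell$} in $H$ is a set of edges of the form
$\{v_{i\ell+1},\ldots,v_{i\ell+k}\}$, $0\le i<n/\ell$, where $v_1,\ldots,v_n$ is an ordering
of $[n]$ and indices are taken modulo $n$. All Hamilton cycles below have type $\ell$.

Approximate decompositions into such cycles were found by Frieze and Krivelevich \cite{FK}
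for $\ell\ge k/2$, by Frieze, Krivelevich and Loh \cite{FKL} for $k=3,\ell=1$, and by Bal
and Frieze \cite{BF} for all $\ell<k/2$. Later, Ehard and Joos \cite{EJ} treated arbitrary
bounded degree hypergraphs in place of cycles, and Joos, K\"uhn and Sch\"ulke \cite{JKS}
weakened the pseudo-randomness assumption for dense $k$-graphs. Exact decompositions of
complete and nearly complete $k$-graphs have recently been obtained, see
\cite{Bah,FL,LPS}. These later results take considerably more work, and as far as we know
none of them covers the full range of parameters in \cite{BF}.

We keep the notation and the notion of pseudo-randomness of \cite{BF}. Put
\begin{equation}\label{zq}
z=\left\lceil\frac{k-\ell}{\ell}\right\rceil\quad\text{and}\quad q=\ell z,
\qquad\text{so that}\quad k-\ell\le q<k.
\end{equation}

\begin{defn}\label{reg}
Let $0<\e,p\le1$. A $k$-graph $H$ on $[n]$ is {\em $(\e,p)$-regular} if, whenever
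$1\le d\le\ell$, $1\le s\le 2z+2$ and $A_1,\ldots,A_s$ are distinct $(k-d)$-sets covering at
most $k+2q$ vertices, the number of $d$-sets $D$ with $A_1\cup D,\ldots,A_s\cup D\in H$ is
$(1\pm\e)n^dp^s/d!$.\footnote{We write $x=(1\pm\e)y$ for $|x-y|\le\e y$, and $x\gg y$ for
$x/y\to\infty$ as $n\to\infty$.}
\end{defn}

Our result is the following.

\begin{thm}\label{main}
For all $1\le\ell<k$ there is a constant $K$ with the following property. Let $n$ be a
sufficiently large multiple of $2q$, and suppose that
\begin{equation}\label{hyp}
\e^{8z+2}np^{8z}\gg\log n.
\end{equation}
Then every $(\e,p)$-regular $k$-graph on $[n]$ has edge disjoint Hamilton cycles of type
$\ell$ that cover all but at most a $K\e$-fraction of its edges.
\end{thm}

The main theorem of \cite{BF} assumes $\ell<k/2$ and
$\e^{16z+12}np^{8z}\gg\log^{8z+5}n$, and bounds the uncovered fraction by $\e^\alpha$ with
$\alpha=1/(9+7z^3)$. That assumption implies \eqref{hyp}. Also $K\e\le\e^\alpha$ for
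sufficiently small $\e$, which is a standing convention in \cite{BF}.\footnote{The
convention is needed. For $\ell=1$, the $k$-sets that meet a fixed set of
$\lceil n/(2k)\rceil$ vertices form a $(1-\frac1{3k},1)$-regular $k$-graph with no Hamilton
cycle.} So Theorem \ref{main} contains their theorem.

Implicit constants depend only on $k$, and a term $O(\cdot)$ may have either sign. Theorem
\ref{main} is trivial for $\e\ge1/K$, so from now on $\e$ is smaller than a suitable constant
depending on $k$, and $n$ is a large multiple of $2q$. An event holds {\em quite surely}
(\qs) if it fails with probability $n^{-\omega(1)}$.

\section{Overview of the proof and organization}

The proof in \cite{BF} runs in rounds. Each round builds many auxiliary digraphs, separates
them by a random labelling, and applies to each of them the digraph packing theorem of
\cite{FKL}, which is itself proved by an iteration of the same kind. The regularity
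deteriorates from round to round.

We need neither the rounds nor the digraph theorem. We decompose $H$ {\em fractionally} and
then delete one random member of the decomposition at a time. Because the decomposition is
exact, all edges are deleted with exactly the same probability, and the error $\e$ does not
build up.

Hamilton cycles will be assembled from short sequences, as in \cite{BF,FKL}.

\begin{defn}
A {\em block} is a sequence of $q$ distinct vertices. A pair of disjoint blocks
$u=(v_1,\ldots,v_q)$, $u'=(v_{q+1},\ldots,v_{2q})$ {\em owns} the $z$ sets
$$\{v_{i\ell+1},\ldots,v_{i\ell+k}\},\qquad 0\le i<z.$$
We write $u\to u'$ if all of these sets are edges of $H$. A {\em link} is a triple
$(a,b,a')$ of pairwise disjoint blocks with $a\to b\to a'$. It owns the $2z$ edges owned by
$(a,b)$ and $(b,a')$.
\end{defn}

By \eqref{zq}, each set owned by a pair lies within its two blocks and meets both of them.
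If blocks $u_1,\ldots,u_{n/q}$ partition $[n]$ and
$u_1\to u_2\to\cdots\to u_{n/q}\to u_1$, then the edges owned by consecutive pairs form a
Hamilton cycle, because $q=\ell z$.

Call $F\subseteq H$ a {\em piece} of $H$ if it is a Hamilton cycle or consists of a single
edge. Our fractional decomposition has the following form.

\begin{lemma}\label{frac}
Let $H$ be an $(\e,p)$-regular $k$-graph on $[n]$, where $\e^2np^{8z}\gg\log n$. Then its
pieces can be given weights $w(F)\ge0$ such that
\begin{enumerate}[{\bf (W1)}]
\item the pieces containing any given edge have total weight exactly $1$;
\item the pieces containing any two given distinct, intersecting edges have total weight at
most $\e^2$;
\item the single edges have total weight $O(\e|H|)$.
\end{enumerate}
\end{lemma}

\begin{procedure}\label{proc}
The input is an $(\e,p)$-regular $k$-graph $H_0=H$, where \eqref{hyp} holds. Let
$$\theta=n^{-k},\qquad p_t=(1-\theta)^tp,$$
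and let $T$ be the least integer with $p_T\le\e p$. For $t=0,1,\ldots,T-1$:
\begin{enumerate}[{\bf (1)}]
\item If $H_t$ is not $(2\e,p_t)$-regular, stop.
\item Otherwise apply Lemma \ref{frac} to $H_t$, with parameters $(2\e,p_t)$, to obtain
weights $w_t$.
\item Choose $F_t$ at random. It equals each piece $F$ of $H_t$ with probability
$\theta w_t(F)$, and is empty with the remaining probability. Put
$H_{t+1}=H_t\setminus F_t$.
\end{enumerate}
\end{procedure}

Step 2 is justified by \eqref{hyp}, since $p_t\ge\e p$ for $t<T$. Step 3 makes sense because
the total weight is at most $|H_t|\le n^k$, by (W1).

\begin{lemma}\label{stay}
Quite surely, Procedure \ref{proc} reaches $H_T$, and $H_T$ is $(2\e,p_T)$-regular.
\end{lemma}

Lemma \ref{frac} is proved in Section \ref{secfrac} and Lemma \ref{stay} in Section
\ref{secstay}. Section \ref{secfin} deduces the theorem. The only outside results used in
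the proof are the three classical facts in Section \ref{tools}.

Several of the ideas are borrowed. Fixing every second block of a random ordering and
inserting the others by a bipartite perfect matching comes from \cite{FK,FKL}. Removing
random spanning subgraphs one at a time, with a martingale to control what remains, is the
approach of \cite{ABHP} and of the last stage of \cite{JKS}. Our single edges play the part
of the deliberate waste that equalizes probabilities in nibble arguments such as
\cite{AKS}. Shifting weight to obtain an exact fractional matching, as in Lemma \ref{match},
is also a known device; compare \cite{GGJKO,JKS}.

\subsection{Random $k$-graphs}

This subsection is not needed for the proof. In the binomial random $k$-graph with edge
probability $p$, the sets $D$ in Definition \ref{reg} are counted independently, each with
probability $p^s$. By the Chernoff bound this $k$-graph is \qs\ $(\e,p)$-regular if
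$\e^2np^{2z+2}\gg\log n$.

Now lower the probability of the edges through vertex $1$ to $(1-\frac{\e}{4z+4})p$. Each
$D$ is counted with probability between $(1-\e/2)p^s$ and $p^s$, so the resulting $H$ is
still \qs\ $(\e,p)$-regular. But vertex $1$ \qs\ has degree $(1-\Omega(\e))k|H|/n$. If
$\ell\mid k$, then a Hamilton cycle has the same degree at every vertex, so every packing
misses $\Omega(\e|H|)$ edges. Thus for $\ell\mid k$, and in particular for tight cycles, the
bound $K\e$ is best possible up to the value of $K$.

\subsection{Concentration bounds and Birkhoff's theorem}\label{tools}

\begin{fact}[see {\cite[Section 3.2]{McD}}]\label{perm}
Let $X$ be a function of a uniformly random ordering of at most $n$ objects. If exchanging
two objects always changes $X$ by at most $c$, then for $x>0$,
$$\P{|X-\E X|\ge x}\le2\exp\left\{-\frac{x^2}{2c^2n}\right\}.$$
\end{fact}

\begin{fact}[Freedman \cite{Fr}]\label{freed}
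Let $\xi_0,\ldots,\xi_{T-1}$ be martingale differences, and let $\E_t$ denote expectation
given the history before $\xi_t$ is revealed. If always $|\xi_t|\le R$ for every $t$ and
$\sum_t\E_t[\xi_t^2]\le V$, then for $x>0$,
$$\P{\Big|\sum_t\xi_t\Big|\ge x}\le2\exp\left\{-\frac{x^2}{2(V+Rx)}\right\}.$$
\end{fact}

\begin{fact}[Birkhoff \cite{Bi}]\label{birk}
A non-negative square matrix with all row and column sums equal to $1$ is a convex
combination of permutation matrices.
\end{fact}

\subsection{Properties of $(\e,p)$-regular $k$-graphs}

\begin{lemma}\label{count}
Let $H$ be an $(\e,p)$-regular $k$-graph on $[n]$. Put $\rho=p^{2z}$ and suppose that
$\e n\rho\ge1$. Then, up to a factor $1+O(\e)$ in each case:
\begin{enumerate}[{\bf (L1)}]
\item $H$ has $pn^k/k!$ edges.
\item Given disjoint blocks $a,a'$, there are $\rho n^q$ blocks $b$ such that $(a,b,a')$ is
a link.
\item Given $h\in\{1,2\}$ disjoint blocks $b_1,\ldots,b_h$, there are $\rho^hn^{2q}$ pairs
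$(a,a')$ such that $(a,b_j,a')$ is a link for every $j\le h$.
\item Every edge $e\in H$ is owned by $2z\,k!\,\rho n^{3q-k}/p$ links.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $(k-1)$-set lies in $(1\pm\e)np$ edges, which gives (L1).

For the other parts, cut the $q$ positions of each block into {\em cells}, with a cut after
every position that is congruent to $0$ or to $k$ modulo $\ell$. A cell has at most $\ell$
positions, and every owned set occupies a union of cells. In (L4), first choose which of the
$2z$ owned sets is to be $e$, and the order of its vertices. There are $2z\,k!$ choices, and
different choices lead to different links.

In all three parts some cells are now full. We must fill the rest with new vertices so that
certain owned sets become edges. Do this one cell at a time, in any fixed order. Suppose that
the current cell has size $d$, and that filling it with a set $D$ completes $s$ of the
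required sets. Each of them contains the whole cell, so they have the form
$A_1\cup D,\ldots,A_s\cup D$ for distinct $(k-d)$-sets $A_i$ of vertices already placed. The
block being filled occurs in at most two of the required relations $\to$. Hence $s\le2z$ and
$|\bigcup_iA_i|\le3q<k+2q$. By Definition \ref{reg}, or trivially if $s=0$, the number of
ways to fill the cell is
$$(1\pm\e)n^dp^s+O(n^{d-1})=(1+O(\e))n^dp^s,$$
where the term $O(n^{d-1})$ accounts for choices that repeat a vertex.

Multiplying over the cells gives $(1+O(\e))n^xp^y$, where $x$ is the number of positions to
be filled and $y$ is the number of sets to be completed. The pair $(x,y)$ is $(q,2z)$ in
(L2), $(2q,2zh)$ in (L3) and $(3q-k,2z-1)$ in (L4).
\end{proof}

\section{Proof of Lemma \ref{frac}}\label{secfrac}

We first find a random perfect matching that uses the edges of a bipartite graph almost
equally often, and then turn it into a random Hamilton cycle with the same property.

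\begin{lemma}\label{match}
Let $\delta>0$ be smaller than a suitable absolute constant, and let $\rho>0$. Let $G$ be a
bipartite graph with parts $U,W$ of size $N$. Suppose that all degrees are
$(1\pm\delta)N\rho$, and that any two vertices of $W$ have at least $N\rho^2/2$ common
neighbours. Then there is a random perfect matching of $G$ that contains each edge with
probability $(1+O(\delta))/(N\rho)$.
\end{lemma}

\begin{proof}
Write $\Gamma(i)$ for the neighbourhood of $i$, and $\deg(j,j')$ for the number of common
neighbours of $j$ and $j'$. For $j\in W$ let $y_j=\sum_{i\in\Gamma(j)}1/\deg(i)$. Then
$y_j=1+O(\delta)$ and $\sum_jy_j=N$. For each edge $ij$ with $i\in U$, $j\in W$, put
$$x_{ij}=\frac1{\deg(i)}+\frac1N\sum_{j'\in\Gamma(i)\setminus\{j\}}
\frac{y_{j'}-y_j}{\deg(j,j')},$$
and put $x_{ij}=0$ for non-edges. The summand is antisymmetric in $j,j'$, so
$\sum_jx_{ij}=1$ for each $i$. When we sum over $i\in\Gamma(j)$ instead, each $j'\ne j$
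occurs $\deg(j,j')$ times, so
$$\sum_ix_{ij}=y_j+\frac1N\sum_{j'\in W}(y_{j'}-y_j)=1.$$
The second term in $x_{ij}$ is
$O\big(\frac1N\cdot N\rho\cdot\frac{\delta}{N\rho^2}\big)=O\big(\frac{\delta}{N\rho}\big)$.
Thus $x_{ij}=(1+O(\delta))/(N\rho)>0$ on the edges of $G$. By Fact \ref{birk}, there is a
random perfect matching containing each $ij$ with probability $x_{ij}$.
\end{proof}

\begin{lemma}\label{cycle}
Let $H$ be as in Lemma \ref{frac}, and let $\rho=p^{2z}$. There is a random Hamilton cycle
$C$ of $H$ such that
\begin{enumerate}[{\bf (a)}]
\item $\P{e\in C}\le(1+O(\e))\,n/(\ell|H|)$ for every edge $e$;
\item $\P{e,f\in C}=O(\rho^{-2}n^{-k})$ for all distinct, intersecting edges $e,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=n/(2q)$. Fix a partition of $\mathbb Z_m$ into three {\em classes}, each of size at
least $m/4$ and with no two consecutive elements. (Take a nearly balanced proper
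$3$-colouring of the $m$-cycle. The classes serve only to give independence in (b).)

Cut a uniformly random ordering $\s$ of $[n]$ into $2m$ blocks $a_i,b_i$ $(i\in\mathbb Z_m)$.
For each class $I$, let $G_I$ be the bipartite graph whose parts $U,W$ are copies of $I$, with
$i\in U$ joined to $j\in W$ if $(a_i,b_j,a_{i+1})$ is a link. We claim that \qs\ all three
graphs satisfy the hypotheses of Lemma \ref{match}, with $N=|I|$ and some $\delta=O(\e)$.

Let $X$ be the degree of some $i\in U$, the degree of some $j\in W$, or the number of common
neighbours of distinct $j,j'\in W$. Condition on $a_i,a_{i+1}$ in the first case, on $b_j$ in
the second, and on $b_j,b_{j'}$ in the third. The other vertices are still in uniformly random
order, and $X$ is a sum of $N$ indicators. By (L2) and (L3), each indicator has mean
$(1+O(\e))\rho$ in the first two cases and $(1+O(\e))\rho^2$ in the third. Each of the
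remaining blocks affects at most one indicator, so exchanging two vertices changes $X$ by at
most $2$. By Fact \ref{perm}, the probability that $X$ differs from its conditional mean by
more than $\e N\rho^2$ is at most $2\exp\{-\Omega(\e^2n\rho^4)\}=n^{-\omega(1)}$. There are
$O(n^2)$ such variables $X$, so the claim follows.

From now on, condition $\s$ on the event in the claim. Any three specified blocks of $\s$ then
equal a given triple of disjoint blocks with probability at most $(1+O(\e))n^{-3q}$. Given
$\s$, choose random perfect matchings of the three graphs $G_I$ independently, using Lemma
\ref{match}. Together they form a permutation $\pi$ of $\mathbb Z_m$ with
$$a_0\to b_{\pi(0)}\to a_1\to b_{\pi(1)}\to\cdots\to a_{m-1}\to b_{\pi(m-1)}\to a_0.$$
Let $C$ be the resulting Hamilton cycle.

Fix a triple $L$ of disjoint blocks and an index $i$, and let $I$ be the class of $i$. Summing
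over the possible values $j\in I$ of $\pi(i)$ gives
\begin{equation}\label{aba}
\P{(a_i,b_{\pi(i)},a_{i+1})=L}\le
\sum_{j\in I}\P{(a_i,b_j,a_{i+1})=L}\frac{1+O(\e)}{|I|\rho}
\le\frac{1+O(\e)}{\rho n^{3q}}.
\end{equation}
The index $i-1$ lies in a different class $I'$, so $\pi(i-1)$ and $\pi(i)$ are independent
given $\s$. Therefore
\begin{equation}\label{bab}
\P{(b_{\pi(i-1)},a_i,b_{\pi(i)})=L}\le
\sum_{j'\in I',\,j\in I}\P{(b_{j'},a_i,b_j)=L}\frac{1+O(\e)}{|I'||I|\rho^2}
\le\frac{1+O(\e)}{\rho^2n^{3q}}.
\end{equation}

(a) If $e\in C$, then one of the $m$ links $(a_i,b_{\pi(i)},a_{i+1})$ owns $e$. By (L4),
\eqref{aba}, the identity $2zm=n/\ell$ and (L1),
$$\P{e\in C}\le(1+O(\e))\,m\cdot\frac{2z\,k!\,\rho n^{3q-k}}{p}\cdot\frac1{\rho n^{3q}}
=(1+O(\e))\frac{n}{\ell|H|}.$$

(b) If $e,f\in C$, then each of them lies in two consecutive blocks of $C$. These two pairs
have a block in common, since $e\cap f\neq\emptyset$. So $e\cup f$ lies in three consecutive
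blocks of $C$. There are $2m$ locations for these, and since $|e\cup f|\ge k+1$, only
$O(n^{3q-k-1})$ triples $L$ contain $e\cup f$. By \eqref{aba} and \eqref{bab},
$$\P{e,f\in C}=O\big(m\cdot n^{3q-k-1}\cdot\rho^{-2}n^{-3q}\big)=O(\rho^{-2}n^{-k}).$$
\end{proof}

\noindent{\bf Proof of Lemma \ref{frac}:}
Let $C$ be given by Lemma \ref{cycle}, and let $\lambda=\max_{e\in H}\P{e\in C}$. Since
$\sum_e\P{e\in C}=n/\ell$, part (a) gives
\begin{equation}\label{lam}
\frac{n}{\ell|H|}\le\lambda\le(1+O(\e))\frac{n}{\ell|H|}.
\end{equation}
For Hamilton cycles $F$ and edges $e$, put
$$w(F)=\frac{\P{C=F}}{\lambda},\qquad w(\{e\})=1-\frac{\P{e\in C}}{\lambda}.$$
These weights are non-negative and satisfy (W1). By \eqref{lam} we have
$\lambda\ge n^{1-k}/\ell$, so part (b) bounds the total in (W2) by
$O(1/(n\rho^2))=o(\e^2)$. The total in (W3) is $|H|-n/(\ell\lambda)$, which is $O(\e|H|)$ by
\eqref{lam}. \qed

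\section{Proof of Lemma \ref{stay}}\label{secstay}

Let $H_\tau$ be the last $k$-graph constructed by Procedure \ref{proc}. It is enough to show
that $H_\tau$ is \qs\ $(2\e,p_\tau)$-regular, because this forces $\tau=T$. Note that
$p_T\ge\e p/2$ and $\theta T=O(\log(1/\e))$.

Fix $d,s$ and $A_1,\ldots,A_s$ as in Definition \ref{reg}. For $t\le\tau$, let $\cD_t$ be the
family of $d$-sets $D$ with $A_1\cup D,\ldots,A_s\cup D\in H_t$, and put
$$\mu_t=\frac{n^dp_t^s}{d!},\qquad Y_t=\frac{|\cD_t|}{\mu_t}.$$
We know that $|Y_0-1|\le\e$. There are only $O(n^{k+2q})$ choices for $A_1,\ldots,A_s$, so it
suffices to show that \qs\ $|Y_\tau-Y_0|\le\e$.

Let $\E_t$ denote expectation given $H_0,\ldots,H_t$. This history determines whether
$t<\tau$. Suppose that $t<\tau$, so that $Y_t\le2$, and let
$\Delta_t=|\cD_t|-|\cD_{t+1}|$. A set $D\in\cD_t$ is lost exactly when $F_t$ contains one of
the $s$ edges $A_i\cup D$. These edges are distinct and all contain $D$. By (W1) and (W2),
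$F_t$ contains each of them with probability $\theta$, and any two of them with probability at
most $4\e^2\theta$. The Bonferroni inequalities give
\begin{equation}\label{loss}
\E_t[\Delta_t]=\big(s\theta+O(\e^2\theta)\big)|\cD_t|.
\end{equation}
Since $\mu_{t+1}=(1-\theta)^s\mu_t$ and $\theta\le\e^2$, it follows that
\begin{equation}\label{drift}
\E_t[Y_{t+1}]=Y_t\cdot\frac{1-s\theta+O(\e^2\theta)}{(1-\theta)^s}=Y_t+O(\e^2\theta).
\end{equation}

Define martingale differences by
$$\xi_t=Y_{t+1}-\E_t[Y_{t+1}]=\frac{\E_t[\Delta_t]-\Delta_t}{\mu_{t+1}}\qquad(t<\tau),$$
and $\xi_t=0$ for $\tau\le t<T$. Summing \eqref{drift} over $t<\tau$, we get
$$\Big|Y_\tau-Y_0-\sum_t\xi_t\Big|=O(\e^2\theta T)=O(\e^2\log(1/\e))\le\e/2.$$

It remains to bound $\sum_t\xi_t$. Every vertex lies in at most $k$ edges of $F_t$, so each
$A_i$ does too. Hence $0\le\Delta_t\le sk$. Together with \eqref{loss} and
$|\cD_t|\le2\mu_t$, this gives, for $t<\tau$,
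$$|\xi_t|\le\frac{sk}{\mu_T},\qquad
\E_t[\xi_t^2]\le\frac{sk\,\E_t[\Delta_t]}{\mu_{t+1}^2}=O\left(\frac{\theta}{\mu_T}\right).$$
So Fact \ref{freed} applies with $R=sk/\mu_T$ and $V=O(\log(1/\e)/\mu_T)$. As
$\mu_T=\Omega(n(\e p)^{2z+2})$ and $\log(1/\e)\le1/\e$, we obtain
$$\P{\Big|\sum_t\xi_t\Big|\ge\frac\e2}
\le2\exp\left\{-\Omega\left(\frac{\e^2\mu_T}{\log(1/\e)}\right)\right\}
\le2\exp\left\{-\Omega\left(\e^{2z+5}np^{2z+2}\right)\right\}.$$
This is $n^{-\omega(1)}$ by \eqref{hyp}, since $2z+5\le8z+2$. \qed

\section{Finishing the proof of Theorem \ref{main}}\label{secfin}

Run Procedure \ref{proc}, and let $S$ be the number of steps at which $F_t$ is a single edge.
By (W3) and (L1), the probability that step $t$ is carried out and deletes a single edge is
$O(\theta\e p_tn^k)$. Since $\sum_t\theta p_t\le p$, we have $\E S=O(\e pn^k)$. By Markov's
inequality and Lemma \ref{stay}, there is an outcome in which $S=O(\e pn^k)$, the procedure
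reaches $H_T$, and $H_T$ is $(2\e,p_T)$-regular.

In this outcome the Hamilton cycles among $F_0,\ldots,F_{T-1}$ are edge disjoint by
construction. The number of edges of $H$ that they miss is $S+|H_T|$. By (L1), applied to
$H_T$ and to $H$,
$$S+|H_T|=O(\e pn^k)+O(p_Tn^k)=O(\e pn^k)=O(\e|H|).$$
This proves Theorem \ref{main}. \qed

\end{document}
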